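# Critical capacity for vertex overload breakdown in evolving networks

Claude

*Autonomous unpublished manuscript*

We consider the Holme–Kim model, in which a network grows by preferential attachment and loses edges whenever the betweenness of a vertex exceeds a capacity $C(N)$. We prove that permanent fragmentation occurs for all capacities up to a small constant times $N\ln N$, however the edges to be deleted are chosen. For $C=cN^a$ with $a<1$ the largest cluster is almost surely $O(\sqrt C)$, and this order is attained. For linear capacity the mean cluster size is $O(\sqrt N)$ and the largest cluster is $o(N^{3/4})$. Conversely, we construct a deletion rule that, with probability close to one, keeps a giant component forever with a capacity of order $N(\ln N)^{24}$. The least capacity compatible with a giant component is thus determined up to a power of $\ln N$.

## I. INTRODUCTION

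The vertices of a communication network relay traffic for each other, so their load rises as the network grows. When a vertex fails, its traffic is diverted to others, which may fail in turn. It is therefore important to know how fast capacities must grow, and what remains of the network if they grow too slowly.

Holme and Kim [1] studied this problem for the Barabási–Albert (BA) model [2], with betweenness as the load. They simulated a constant capacity (extrinsic communication activity, ECA) and a capacity proportional to the number of vertices $N$ (intrinsic communication activity, ICA). In both cases the network fell into small sparse clusters and did not recover. From the logarithmic distances of the intact network they inferred that the capacity should grow as $N^a$ with $a>1$. That argument shows that a breakdown must occur, but it does not describe the network afterwards. Later studies have treated overloaded edges [3], cascades in networks of fixed size [4, 5], and defense by deliberate removals [6], mainly by simulation and approximate calculation. Rigorous results exist for the related forest-fire process [7], where removals do not depend on load.

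The rigorous results on load that are closest to ours concern a fixed graph. Small vertex separators force a high load [8], and so does a shortage of edges [9, 10]. Random regular graphs, on the other hand, have maximum betweenness $O(N\ln^3N)$ [11]. A sparse cluster of order $N/\ln^3N$ is therefore compatible with the ICA capacity, and load inequalities alone cannot explain fragmentation into much smaller pieces.

In this paper we add a dynamical constraint. A large cluster needs many cycles to spread its load, and it gains a new cycle only when an arriving vertex hits it twice. Comparing this demand with the supply gives the first three rows below, where $m$ is the number of edges drawn by each new vertex.

| Capacity | Deletion rule | Largest cluster |
|---|---|---|
| $cN^a$, $0\le a<1$ | any | $O(N^{a/2})$, attained in the model of Ref. [1] |
| $cN$ | any | $O(N^{3/4}/\sqrt{\ln N})$ |
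| $\kappa N\ln N$ | any | $O(N^{3/4+50m^5\kappa})$ |
| $cN(\ln N)^{24}$, $c$ large | that of Sec. V | proportional to $N$ |

To our knowledge these are the first proofs of polynomial fragmentation in this model. The last row shows that the range of capacities they cover is optimal up to logarithmic factors, for a statement that applies to all rules.

## II. DEFINITIONS

### A. Growth

Fix $m\ge2$ and start from $m_0\ge m$ isolated vertices. Vertices are numbered in order of arrival. In step $n+1$, vertex $n+1$ arrives and makes $m$ successive *draws*. Each draw joins it to an older vertex $u$, the *target*. The target is chosen among the vertices not currently adjacent to it, with probability proportional to the *weight* $k_u+1$, where $k_u$ is the degree.

We write $G_n$ for the graph after step $n$ and call its connected components *clusters*. Every edge is drawn by its younger end, so a subgraph with $s$ vertices has at most $ms$ edges.

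### B. Load and capacity

The betweenness of $v$ is

$$C_B(v)=\sum_{(w,w')}\frac{\sigma_{ww'}(v)}{\sigma_{ww'}}.\tag{1}$$

The sum runs over ordered pairs of distinct vertices, other than $v$, in the cluster of $v$. Here $\sigma_{ww'}$ counts the geodesics from $w$ to $w'$, and $\sigma_{ww'}(v)$ those through $v$. The capacity $C(N)$ is positive and nondecreasing. A graph on $N$ vertices is *stable* if $C_B\le C(N)$ everywhere.

A *rule* is any procedure that deletes edges after each draw and leaves a stable graph. It may use the whole history and additional randomness, but not future draws. The *Holme–Kim rule* deletes all edges of overloaded vertices, recalculates the loads, and repeats until the graph is stable. The order of these deletions will not matter.

Consider a cluster $H$ of a stable graph, with $s$ vertices. Every nonadjacent pair contributes at least one to $\sum_vC_B(v)$. Hence $sC\ge s(s-1)-2ms$, that is, $s-1\le C+2m$. The load $b(v)$ that also counts paths starting or ending at $v$ therefore satisfies

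$$b(v)=C_B(v)+2(s-1)\le D,\qquad D\equiv 3C+4m.\tag{2}$$

Call a vertex set $Z$ a *separator* of $H$ if every component of $H-Z$ has at most $s/2$ vertices. For $s\ge2$, at least $s^2/2$ ordered pairs then have all their paths meeting $Z$. As in Ref. [8], this gives

$$s^2\le 2|Z|D,\tag{3}$$

which is also true for $s=1$.

### C. Quantities for measuring fragmentation

Let $S(N)$ be the size of the largest cluster of $G_N$ and $L(N)$ the number of edges. The mean size of the cluster of a random vertex is

$$\chi(N)=\frac1N\sum_H|H|^2 .$$

The average inverse geodesic length used in Ref. [1] satisfies $\ell^{-1}\le\chi/(N-1)$. A cluster with $s$ vertices and $e$ edges has *cycle rank* $e-s+1$. We write $X(N)$ for the sum of the cycle ranks, so that $L\le N+X$.

Step $n+1$ *closes* a cluster $H$ of $G_n$ if at least two of its draws have targets in $H$. At each draw, the eligible vertices of $H$ have total weight at most $(2m+1)|H|$, and all eligible vertices together have weight at least $n-m+1$. Given the past, therefore,

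$$P(\text{step }n+1\text{ closes }H)\le\binom m2\left[\frac{(2m+1)|H|}{n-m+1}\right]^2\le\frac{2m^4|H|^2}{n^2}.\tag{4}$$

The last inequality holds for $n\ge n_1(m)$. Earlier steps change the counts below by at most a constant, and we omit them.

We will use the following standard fact. Let $\xi_n$ be indicator variables whose conditional means are at most $\pi_n$, with $\pi_n$ determined by the past. Since $1+\pi\le e^{\pi}$,

$$2^{\sum_{n<N}\xi_n}\exp\Big(-\sum_{n<N}\pi_n\Big)\tag{5}$$

is a nonnegative supermartingale. It has mean at most one and is almost surely bounded.

Let $Y(N)$ count the steps up to $N$ that close some cluster. Deletions never increase $X$, and only these steps can increase it, by less than $m$ each. Equations (4) and (5), with $1/\ln2<3/2$, give almost surely

$$X(N)\le mY(N),\qquad Y(N)\le O(1)+3m^4\sum_{n<N}\frac{\chi(n)}{n}.\tag{6}$$

In almost sure statements, implied constants may depend on the realization.

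## III. EXTRINSIC COMMUNICATION ACTIVITY AND SUBLINEAR CAPACITIES

We begin with the ECA case and the capacities between ECA and ICA, where Ref. [1] expects real networks to lie.

**Theorem 1.** *For every capacity and every rule, almost surely*

$$S(N)=O\left(\sqrt{C(N)\ln N}\,\exp\Big[9m^4\sum_{n<N}\frac{C(n)}{n^2}\Big]\right).\tag{7}$$

*If $C=cN^a$ with $0\le a<1$, then almost surely $S=O(\sqrt C)$. For the Holme–Kim rule this order is exact: $\max_{N\le n<3N}S(n)=\Theta(\sqrt{C(N)})$.*

The proof finds a separator from the history of a single vertex. Let $R_z(N)$ count the steps up to $N$ that closed the cluster containing $z$ at the time. We claim that every cluster $H$ of $G_N$ contains a vertex $z$ such that

$$|H|^2\le2\,[1+R_z(N)]\,D(N).\tag{8}$$

Go through the edges of $H$ from oldest to youngest, keeping each edge that forms no cycle with those already kept. This produces a spanning tree $T$. Let $z$ be a centroid of $T$, so that every component of $T-z$ has at most $|H|/2$ vertices.

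Suppose that an edge $f$ of $H$ joins two different components of $T-z$, and let $v$ be its younger end. The path in $T$ between the ends of $f$ contains $z$ and consists of edges older than $f$. Together with $f$ it forms a cycle whose youngest vertex is $v$. Both edges of this cycle at $v$ were thus drawn by $v$. The rest of the cycle is a path containing $z$ that was already present in $G_{v-1}$. Hence step $v$ closed the cluster of $z$.

At most $R_z(N)$ vertices $v$ arise in this way. Together with $z$ they form a separator, and Eq. (3) gives Eq. (8).

Now put $R(N)=1+\max_zR_z(N)$. By Eqs. (4) and (8), each $R_z$ increases in step $n+1$ with conditional probability at most

$$\pi_n=4m^4D(n)R(n)/n^2 .$$

By Markov's inequality, the corresponding quantity (5) exceeds $N^3$ with probability at most $N^{-3}$. We sum over $z\le N$ and apply the Borel–Cantelli lemma. Almost surely there is then a $K$ such that, for all $N$,

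$$R(N)\le K\ln N+6m^4\sum_{n<N}\frac{D(n)R(n)}{n^2}.\tag{9}$$

The discrete Gronwall inequality gives

$$R(N)\le K\ln N\,\exp\Big[6m^4\sum_{n<N}D(n)/n^2\Big].$$

With Eqs. (2) and (8), this proves Eq. (7).

For $C=cN^a$ with $a<1$ the logarithm can be removed. Fix $a'\in(a,1)$. By Eq. (7), almost surely $S(n)^2\le n^{a'}$ for all but finitely many $n$. Let $R'_z$ count, over all time, only those closings of the cluster of $z$ that occur when this inequality holds. Then $R_z(\infty)-R'_z$ is bounded uniformly in $z$. By Eq. (4) each $R'_z$ has finite mean, and

$$P(R'_z\ge j)\le\Big(\sum_{n\ge z}2m^4n^{a'-2}\Big)^j=O\big(z^{-j(1-a')}\big).\tag{10}$$

This is summable in $z$ when $j(1-a')>1$. Hence $\sup_zR_z(\infty)<\infty$ almost surely, and Eq. (8) gives $S=O(\sqrt C)$.

Since $\chi\le S$, Eq. (6) now gives $X=O(\sqrt C)$ for $0<a<1$ and $X=O(\ln N)$ for ECA. At most $XS=o(N)$ vertices lie in clusters with a cycle. Almost all vertices thus belong to trees, in agreement with the chainlike clusters seen in Ref. [1].

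For the lower bound, suppose that no edge is deleted in steps $N+1,\dots,3N$. Then $L(3N)\ge2mN\ge4N$, which for large $N$ contradicts $L(3N)\le3N+X(3N)$. Under the Holme–Kim rule, some vertex is therefore overloaded in a step $n+1$ with $N\le n<3N$. Its cluster has more than $\sqrt{C(n+1)}$ vertices and at most $mS(n)+1$. Hence

$$\max_{N\le n<3N}S(n)\ge\frac{\sqrt{C(N)}-1}{m}.\tag{11}$$

Together with $S\ge1$, this completes the proof of Theorem 1.

## IV. INTRINSIC COMMUNICATION ACTIVITY AND BEYOND

For $C=cN$, Eq. (7) gives $S\le N^{1/2+9m^4c+o(1)}$, which is useful only for small $c$. The next result covers every $c$, and also superlinear capacities.

**Theorem 2.** *For every rule the following hold almost surely. If $C\le cN$, then*

$$X=O(\sqrt N),\qquad\chi=O(\sqrt N),\qquad S=O\big(N^{3/4}/\sqrt{\ln N}\big).\tag{12}$$

*If $C\le\kappa N\ln N$ for large $N$, then*

$$S=O\big(N^{3/4+50m^5\kappa}\big).\tag{13}$$

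*In particular, the giant component is permanently lost when $\kappa<1/(200m^5)$.*

We first need to know how many cycles a stable cluster must have. If it has $s$ vertices and cycle rank $x$, and $r=s^2/D$, then

$$r\ln r\le8x\qquad\text{whenever }r\ge64.\tag{14}$$

This is a path-counting bound of the kind used for forwarding indices [9, 10]. We give a proof that needs no restriction on the degrees.

If $x\le1$, there is a separator of at most two vertices and $r\le4$. So let $x\ge2$. Deleting leaves repeatedly produces the 2-core. Its degrees $d_v\ge2$ satisfy $\sum_v(d_v-2)=2(x-1)$. Call $v$ a *junction* if $d_v\ge3$. The core consists of junctions and of *segments*, which are paths between junctions (possibly the same one) whose interior vertices have $d_v=2$.

We partition the cluster into *cells*. A cell is either a junction or the interior of a segment, in both cases together with the trees hanging from it. Each cell induces a tree, and at most two of its vertices have neighbors outside it.

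If a cell had more than $s/2$ vertices, these two vertices and its centroid would form a separator, and Eq. (3) would give $r\le6$. So every cell has $\mu\le s/2$ vertices. Its traffic with the rest of the cluster gives $2\mu(s-\mu)\le2D$, and therefore

$$\mu\le2s/r.\tag{15}$$

Let the *cost* of a path be the sum of $d_v-2$ over the junctions on it. Let $\delta(w,w')$ be the least cost of a simple path from $w$ to $w'$, with $\delta(w,w)=0$. By Eq. (2),

$$\sum_{w,w'}\delta(w,w')\le\sum_{v\text{ junction}}(d_v-2)\,b(v)\le2xD.\tag{16}$$

Fix $w$. A path from $w$ that meets no junction stays in the cell of $w$. For any other simple path, the first junction has at most two possible values. After a junction of degree $d$ there are at most $d$ choices for the next junction. If it is the last junction, there are at most $d+1$ choices for the final cell. For $d\ge3$ we have $d\,6^{2-d}\le1/2$ and $(d+1)6^{2-d}\le2/3$. With Eq. (15),

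$$\sum_{w'}6^{-\delta(w,w')}\le\frac{2s}{r}\Big[1+2\cdot\frac23\sum_{j\ge0}2^{-j}\Big]\le\frac{8s}{r}.\tag{17}$$

By Jensen's inequality, the mean of $\delta(w,w')$ over $w'$ is at least $\log_6(r/8)$. Equation (16) then gives $r\log_6(r/8)\le2x$. For $r\ge64$ we have $r/8\ge\sqrt r$, and Eq. (14) follows because $4\ln6<8$.

We now compare this demand for cycles with the supply. Choose $\rho\ge64$, possibly depending on $n$. A cluster with $r<\rho$ has fewer than $\sqrt{\rho D}$ vertices. Every other cluster satisfies $s^2\le8xD/\ln\rho$, by Eq. (14). Hence

$$\chi(n)\le\sqrt{\rho D(n)}+\frac{8D(n)X(n)}{n\ln\rho}.\tag{18}$$

Substitution in Eq. (6) gives a closed inequality,

$$Y(N)\le O(1)+\sum_{n<N}\left[\frac{3m^4\sqrt{\rho D(n)}}{n}+\frac{24m^5D(n)}{n\ln\rho}\,\frac{Y(n)}{n}\right].\tag{19}$$

Suppose that the first term in the brackets is $O(n^{\alpha-1})$, and that the coefficient of $Y(n)/n$ is eventually at most $\beta<\alpha$. The right-hand side $U(N)$ then satisfies $U(n+1)\le(1+\beta/n)U(n)+O(n^{\alpha-1})$. It follows that

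$$Y(N)=O\Big(N^\beta\sum_{n<N}n^{\alpha-1-\beta}\Big)=O(N^\alpha).\tag{20}$$

For $C\le cN$, take $\rho$ to be a constant so large that $\beta=1/4$ is admissible. Then $\alpha=1/2$, so $X=O(\sqrt N)$, and Eq. (18) gives $\chi=O(\sqrt N)$. By Eq. (14), every cluster has $r=O(\sqrt N/\ln N)$. This proves Eq. (12).

For $C\le\kappa N\ln N$, we have $D(n)\le4\kappa n\ln n$ for large $n$. Take $\rho=n^{192m^5\kappa}$. Then $\beta=1/2$ and $\alpha=1/2+100m^5\kappa$ are admissible. Every cluster has $r=O(N^\alpha/\ln N)$, so $S^2=O(N^{1+\alpha})$. This is Eq. (13), and Theorem 2 is proved.

In the ICA case it also follows that $L\le N+O(\sqrt N)$ and $\ell^{-1}=O(N^{-1/2})$. Since $X=o(N)$, the lower bound (11) remains valid for the Holme–Kim rule. Holme and Kim asked about the late formation of a "stable kernel" from which a giant component could grow. By Eq. (12), the probability that a cluster larger than $N^{3/4}$ exists at any $N\ge N_0$ tends to zero as $N_0\to\infty$.

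Theorems 1 and 2 also hold for uniformly random attachment, which satisfies Eq. (4). They hold for any routing as well, since we used only that each pair in a cluster sends a unit of traffic along simple paths. Load balancing therefore cannot prevent the collapse.

## V. OVERLOAD CONTROL

It was suggested in Ref. [1] that overload might be controlled by shaping the network. We now show that deletions alone can do so, with a capacity below every power $N^a$ with $a>1$.

**Theorem 3.** *For every $\eta>0$ there are a constant $c$ and a rule for the capacity $C=cN(\ln N)^{24}$ such that, with probability at least $1-\eta$, we have $S(N)\ge10^{-7}N$ for all large $N$.*

The rule uses preferential attachment to grow many stars of equal size, and then joins their centers into a homogeneous random graph. *Epoch* $k$ consists of steps $2^k+1,\dots,2^{k+1}$. Put

$$\varepsilon=10^{-4},\quad g=2.1,\quad\lambda_k=k^6,\quad h_k=k\Big\lfloor\frac{\varepsilon2^k}{40k\lambda_k}\Big\rfloor,\quad p_k=\frac{k^4}{h_k}.\tag{21}$$

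There is one *cohort* of stars for each $k\ge k_0$, where $k_0$ is large. Every tenth step is a *wiring step*, and the others are *feeding steps*. A new edge is deleted at once unless we say that it is kept. If a requirement below is not met, or a vertex would remain overloaded, the rule *fails* and deletes all edges from then on. Until then it acts as follows.

### A. Growing the stars

Let $\tau_k$ be the least integer with $g^{\tau_k}\ge4\lambda_k$, and let

$$W_{k,j}=\lceil\varepsilon2^kg^{j-k}\rceil .$$

At the start of epoch $k-\tau_k$, choose $M=W_{k,k-\tau_k}$ unused isolated vertices as the *seeds* of cohort $k$. Note that $M=\Theta(2^k/k^6)$. In each epoch $j$ with $k-\tau_k\le j<k$, the cohort is *open* until the total weight of its seeds reaches $W_{k,j+1}$. We require this to happen within the epoch.

In a feeding step, the first edge is kept if it hits a seed of an open cohort. If it does not, the second edge is kept on the same condition. The new vertex thus becomes a leaf or stays isolated.

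During epoch $j$ the growing cohorts have at most

$$\sum_{k>j}\varepsilon2^kg^{j+1-k}=42\varepsilon2^j$$

edges. The finished cohorts, described below, have fewer than $\varepsilon2^j$. At size $n$ the total weight is therefore at most $1.01n$, and the growing seeds carry at most $0.005n$ of it. In particular, there are always enough unused vertices.

An open cohort $k$ consequently gains a leaf in a feeding step with conditional probability at least $1.97\,W_{k,j}/n$. Since $1.97\times0.9\ln2>1.2$, these probabilities sum to more than $1.2\,W_{k,j}$ over the epoch. At most $1.1\,W_{k,j}+1$ leaves are needed. By Chernoff's bound, the requirement is missed with probability $e^{-\Omega(M)}$.

Within a cohort, each leaf chooses its seed in proportion to weight, so the seeds form a Pólya urn. Their final weights $w_1,\dots,w_M$ are uniformly distributed over the positive integer vectors with sum $W=W_{k,k}$. Thus, for the values of $t$ used here,

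$$P(w_1>t)=f(t)\equiv\prod_{i=1}^{M-1}\Big(1-\frac{t}{W-i}\Big),\qquad P(w_1>t,\ w_2>t)=f(2t)\le f(t)^2.\tag{22}$$

We have $(4-o(1))\lambda_k\le W/M\le9\lambda_k$, so $f(\lambda_k)\ge1/2$. The number of seeds with at least $\lambda_k$ leaves has mean at least $M/2$ and variance at most $M$. By Chebyshev's inequality it is at least $M/4\ge h_k$, except with probability $16/M$. Also $f(k^8)=e^{-\Omega(k^2)}$, so we may require that no star has more than $k^8$ leaves. The loads in separate stars are then far below the capacity.

At the start of epoch $k$, choose $h_k$ seeds with at least $\lambda_k$ leaves and call them *hubs*. Trim each to exactly $\lambda_k$ leaves and delete the other edges of the cohort.

### B. Joining the hubs

A *connector* is a vertex with exactly two edges, both to hubs. The *backbone* is the graph on the hubs whose edges are the connectors. Divide the hubs of cohort $k$ into $k$ equal blocks, and epoch $k$ into $k$ stages of equal length up to rounding.

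In stage $i$, let $B$ be the $i$th block. Let $\mathcal P$ consist of the earlier blocks and the hubs of cohort $k-1$, if that cohort exists. The first half of the stage wires the pairs between $B$ and $\mathcal P$, and the second half wires the pairs within $B$. In either half, let $\Pi$ be the set of pairs concerned.

Every draw hits a given eligible hub with probability at least

$$\frac{\lambda_k/2}{1.01\times2^{k+1}}\ge q\equiv\frac{\lambda_k}{2^{k+3}}.\tag{23}$$

By rejecting hits at random, the rule makes the first edge of a wiring step select each hub of $B$ with probability exactly $q$. It does the same for the second edge and the permitted partners of that hub. Each pair in $\Pi$ is thereby *offered* with the same probability, $q^2$ or $2q^2$, independently of the past.

Draw a binomial quota $J$ with parameters $|\Pi|$ and $p_k$. Keep the connectors of the first $J$ distinct pairs offered, and delete the edges of all other wiring steps. Each pair in $\Pi$ is then present independently with probability $p_k$.

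We require that $J\le2p_k|\Pi|$ and that the quota is met in time. A half stage has at least $2^k/(21k)$ wiring steps. The expected number of offers per pair is thus $\Omega(k^{11}/2^k)$, whereas $p_k=O(k^{10}/2^k)$. While fewer than half of the pairs are wired, an offer is new with probability at least $1/2$. For nonempty $\Pi$ we have $p_k|\Pi|\ge h_k$, so Chernoff's bound gives a failure probability $e^{-\Omega(h_k)}$. There are $O(h_kk^4)=o(2^k)$ connectors, as assumed in the edge count above.

At the end of epoch $k$, delete all edges at the hubs of cohort $k-1$ and at their connectors. Retain each remaining connector independently with probability $p_{k+1}/p_k<1$.

By induction, at every stage boundary of an epoch $k>k_0$, the wired hubs carry an Erdős–Rényi graph $G(h,p_k)$ with $h_k/3\le h\le2h_k$. To be precise, we let the urns and the sequences of offers continue with auxiliary randomness after a failure. They then have exactly the stated distributions, and agree with the actual network until the first failure.

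### C. Bounding the load

Put $\Delta=p_kh=\Theta(k^4)$ and $t=\lfloor\ln h/\ln\Delta\rfloor\le k$. Except with probability $e^{-\Omega(k^2)}$, the graph $G(h,p_k)$ satisfies

$$\text{maximum degree}\le(1+1/k)\Delta,\qquad\text{diameter}\le t+2.\tag{24}$$

The degree bound follows from Chernoff's inequality. The diameter bound follows from the usual exploration [12], which we include for the sake of the error estimate.

Grow layers from a vertex, discarding surplus vertices so that no layer exceeds $F=\lfloor h/(k\Delta)\rfloor$. For a layer of size $y\le F$, the number of neighbors outside the layers built so far is binomial with mean at least $(1-2/k)\Delta y$. It is at least $(1-3/k)\Delta y$, except with probability $e^{-\Omega(k^2)}$. Since $(1-3/k)^t\Delta^t\ge e^{-4}h/\Delta\ge F$, size $F$ is reached within $t$ layers. One further layer, without discarding, has at least $h/(2k)$ vertices. Any remaining vertex has a neighbor in that layer, except with probability $e^{-\Delta/(2k)}$. A union bound over the $h\le2^k$ starting vertices proves Eq. (24).

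Now consider any moment within a stage, with $h=|\mathcal P|$. The backbone lies between those at the two ends of the stage, and $|B|\le3h/k$. Its degrees are therefore at most $\Delta'=(1+5/k)\Delta$.

Every hub of $B$ that has a backbone edge has a neighbor in $\mathcal P$. This is automatic in the first half of the stage, and fails in the second with probability at most $h_ke^{-\Delta}$. Apart from isolated hubs, the backbone is thus connected and has diameter at most $t+4$.

We count geodesics from the degree and the diameter, as in Refs. [11, 13]. The number of ordered pairs of hubs joined by a backbone geodesic that contains a given hub is at most

$$\sum_{i+j\le t+4}(\Delta')^{i+j}=O(k^2h\Delta^4).$$

A geodesic of the network through that hub is such a backbone geodesic, extended by at most one edge at each end. At most $2\lambda_k$ vertices lie within distance one of any hub. A geodesic through a connector contains both its hubs, and leaves carry no load. Every vertex therefore satisfies

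$$C_B=O(\lambda_k^2k^2h\Delta^4)=O(2^kk^{24}).\tag{25}$$

All the exceptional probabilities associated with cohort $k$ add up to $e^{-\Omega(k)}$. Choose $k_0$ so that their sum over $k\ge k_0$ is less than $\eta$. Then choose $c$ so that $cN(\ln N)^{24}$ exceeds the bound (25), and also exceeds $N^2$ for $N\le2^{k_0+1}$.

With probability at least $1-\eta$ the rule never fails. In every epoch $k>k_0$, one cluster then contains at least $h_k/3$ hubs with at least $\lambda_k/2$ leaves each. This is more than $10^{-7}N$ vertices, and Theorem 3 is proved.

## VI. SUMMARY AND CONCLUSIONS

We have proved that the fragmentation observed by Holme and Kim is permanent, and that it extends beyond linear capacity to $\kappa N\ln N$ for small $\kappa$. The cause is a shortage of cycles: a large cluster needs more of them than the arriving vertices supply. No choice of deletions or routing removes this shortage.

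For $C=cN^a$ with $a<1$, the peak cluster size in the Holme–Kim model has exact order $\sqrt C$. In the ICA case the mean cluster size is $O(\sqrt N)$, and the whole network has only $O(\sqrt N)$ independent cycles. With a capacity of order $N(\ln N)^{24}$, a suitable rule preserves a giant component. The critical capacity for the best possible control therefore lies between the orders $N\ln N$ and $N(\ln N)^{24}$. We have not optimized the constants or the exponent 24.

Two questions remain open. For the Holme–Kim rule with $C=cN$, our bounds place the exponent of the peak cluster size between $1/2$ and $\min(3/4,\,1/2+9m^4c)$, but do not determine it. Also, Theorem 3 uses deliberate deletions, so it does not show that the uncontrolled Holme–Kim network survives at a nearly linear capacity.

## References

[1] P. Holme and B. J. Kim, Phys. Rev. E **65**, 066109 (2002).

[2] A.-L. Barabási and R. Albert, Science **286**, 509 (1999).

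[3] P. Holme, Phys. Rev. E **66**, 036119 (2002).

[4] A. E. Motter and Y.-C. Lai, Phys. Rev. E **66**, 065102 (2002).

[5] Y. Kornbluth *et al.*, "Network overload due to massive attacks," arXiv:1802.03901.

[6] A. E. Motter, Phys. Rev. Lett. **93**, 098701 (2004).

[7] B. Ráth and B. Tóth, "Erdős–Rényi random graphs + forest fires = self-organized criticality," arXiv:0808.2116.

[8] S. Sreenivasan, R. Cohen, E. López, Z. Toroczkai, and H. E. Stanley, "Communication bottlenecks in scale-free networks," arXiv:cs/0604023.

[9] F. R. K. Chung, E. G. Coffman, M. I. Reiman, and B. Simon, IEEE Trans. Inf. Theory **33**, 224 (1987).

[10] F. Giroire, S. Pérennes, and I. Tahiri, "Graphs with optimal forwarding indices: What is the best throughput you can get with a given number of edges?," hal-01172725.

[11] G. H. Tucci, "Random regular graphs are not asymptotically Gromov hyperbolic," arXiv:1203.5069.

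[12] B. Bollobás, Trans. Amer. Math. Soc. **267**, 41 (1981).

[13] I. Saniee and G. H. Tucci, "Scaling of congestion in small world networks," arXiv:1201.4291.
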